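\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.72,vscale=0.78,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\oF}{\overline{F}}
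\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{Equivariant K-stability by Averaging Filtrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of the theorem of Liu and Zhu that
K-semistability and K-polystability of a log Fano pair can be tested
equivariantly under a finite group. The proof replaces the orbit of a divisorial
filtration by its barycenter.
\end{abstract}

\maketitle

\section{Introduction}

Symmetry is one of the main tools for verifying K-stability of a log Fano pair,
since only equivariant test configurations need to be checked. This principle was
established for Fano manifolds by Datar and Sz\'ekelyhidi \cite{DS16}, for tori
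by Li, Wang, and Xu \cite{LX20,LWX21}, for finite groups by Liu and Zhu
\cite{LZ22}, and for all reductive groups by Zhuang \cite{Zhu21}.

The purpose of this paper is to give a simple proof for finite groups. The ground
field is $\bC$.

\begin{theorem}[{\cite[Theorem 1.1]{LZ22}}]\label{thm:main}
Let $G$ be a finite group of automorphisms of a log Fano pair $(X,D)$.
\begin{enumerate}
\item If $(X,D)$ is $G$-equivariantly K-semistable, then it is K-semistable.
\item If $(X,D)$ is $G$-equivariantly K-polystable, then it is K-polystable.
\end{enumerate}
\end{theorem}

In \cite{LZ22}, part (1) is deduced from the existence of singular
K\"ahler--Einstein metrics, and part (2) from the local structure of the K-moduli
stack. Zhuang's algebraic proof of (1) constructs a minimal optimal destabilizing
center and then runs an induction on dimension by adjunction. His proof of (2)
goes through the K-polystable degenerations of \cite{LWX21}. Part (1) also
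follows from the uniqueness of the minimizer of the normalized volume
\cite{XZ21}, or from the existence and uniqueness of optimal degenerations
\cite{BHLLX21,LXZ22}. An analytic uniqueness argument for polarized manifolds and
connected groups appears in \cite{TZ26}.

We do not look for an optimal object of any kind. Starting from an arbitrary
divisor $E$ over $X$, we take the barycenter $\oF$ of the filtrations defined by
the $G$-translates of $E$, separately in each graded piece of the anticanonical
ring. It is $G$-invariant, and it inherits every closed convex condition that the
translates satisfy. One such condition, on multiplier ideals, gives (1) in a few
lines. For (2), the equality case of the same condition shows that $\oF$ is
trivial or again comes from a divisor, and linear algebra shows that $E$ gives a
product test configuration if $\oF$ does.

From the theory of K-stability we use only the basic non-equivariant dictionary
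between test configurations and divisors, recalled in Theorems \ref{thm:val} and
\ref{thm:zero}. The minimal model program enters only there. The other inputs are
Kawamata--Viehweg vanishing and the nonpositive curvature of the space of
filtrations of a vector space. In particular we need no analysis, K-moduli,
boundedness, K-polystable degenerations, normalized volumes, or higher rank
finite generation, and we do not use the torus case.

Several ideas are borrowed. The closest earlier work is the convexity of the Ding
invariant along segments of filtrations, due to Blum, Liu, Xu, and Zhuang
\cite{BLXZ23}, building on \cite{XZ21}; for the segments see also
\cite{AZ22,Reb22}. Our use of the summation formula in Proposition
\ref{prop:convex} is a variant of theirs. The barycenter of finitely many
filtrations is the Harder--Narasimhan filtration of Faltings and W\"ustholz
\cite{FW94}, and we handle it by convexity as Cornut does \cite{Cor18}. The
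maximal rank argument in Lemma \ref{lem:discrete} is analogous to the enlargement
of tori in \cite{LWX21}, and detecting a degeneration by the weight of a tensor
goes back to Kempf \cite{Kem78}.

Section \ref{sec:prelim} contains the background. In Section \ref{sec:average} we
study the barycenter of the orbit of a divisor, and in Section \ref{sec:proof} we
prove Theorem \ref{thm:main}. Of Section \ref{sec:average}, part (1) needs only
Proposition \ref{prop:convex}.

\section{Preliminaries}\label{sec:prelim}

A log Fano pair $(X,D)$ is a projective klt pair, with $D$ an effective
$\bQ$-divisor, such that $-(K_X+D)$ is ample. We write
\[
n=\dim X,\quad L=-r(K_X+D),\quad R_m=H^0(X,mL),\quad N_m=\dim R_m,\quad
R=\bigoplus_{m\ge0}R_m.
\]
Here $r\ge2$ is a sufficiently divisible integer. In particular $rD$ is integral,
$L$ is very ample, and $R$ is generated by $R_1$ with quadratic relations. The
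group $\Aut(X,D)$ acts canonically on $L$, hence on $R$.

\subsection{Test configurations and K-stability}
All test configurations $(\cX,\cD;\cL)$ are normal, with $\cL$ relatively ample.
If $\cL$ extends $L$, then on the natural compactification over $\bP^1$ we have
\begin{equation}\label{eq:fut}
\Fut(\cX,\cD;\cL)=\frac{1}{(-K_X-D)^n}
\left(\frac{n\,\cL^{n+1}}{(n+1)r^{n+1}}
+\frac{\cL^n\cdot(K_{\cX/\bP^1}+\cD)}{r^n}\right).
\end{equation}
The pair is \emph{K-semistable} if $\Fut\ge0$ for all test configurations. It is
\emph{K-polystable} if in addition $\Fut=0$ only for product test configurations.
The \emph{$G$-equivariant} notions use only the test configurations to which the
action of $G$ extends, commuting with $\bG_m$.

Let $\sigma\colon X\to Y=X/G$ be the quotient, and define $B$ by
$K_X+D=\sigma^*(K_Y+B)$. Then $(Y,B)$ is log Fano
\cite[Proposition 5.20]{KM98}. The next fact is also in \cite[Section 3]{LZ22};
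we prove it directly from the definition.

\begin{lemma}\label{lem:quotient}
If $(X,D)$ is $G$-equivariantly K-semistable, then $(Y,B)$ is K-semistable.
\end{lemma}

\begin{proof}
Let $(\cY,\cB;\cM)$ be a compactified test configuration of $(Y,B)$. Let
$p\colon\cX\to\cY$ be the normalization in $\bC(X)(t^{1/e})$, with $e$ so
divisible that $\cX_0$ is reduced. Then $(\cX,\cD;p^*\cM)$ is a $G$-equivariant
test configuration of $(X,D)$, and the ramification formula gives
\[
K_{\cX/\bP^1}+\cD=p^*\bigl(K_{\cY/\bP^1}+\cB-(\cY_0-\cY_{0,\mathrm{red}})\bigr).
\]
As $\cM$ is relatively ample, \eqref{eq:fut} yields
$e\Fut(\cY,\cB;\cM)\ge\Fut(\cX,\cD;p^*\cM)\ge0$.
\end{proof}

\subsection{Filtrations and barycenters}\label{sec:filt}
A \emph{filtration} of a finite-dimensional vector space $V$ is a function
$F\colon V\to\bR\cup\{\infty\}$, finite away from $0$, such that
\[
F\Bigl(\sum c_ie_i\Bigr)=\min\{F(e_i)\mid c_i\neq0\}
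\]
for some basis $(e_i)$. Such a basis is called \emph{compatible} with $F$. The
numbers $F(e_i)$ are the \emph{weights}, and $w_F(V)$ is their sum. We put
$F^tV=\{F\ge t\}$. Filtrations pass to subspaces, direct sums, duals, tensor
products, and exterior powers. For example, if $\phi\ne0$ is a multilinear map
between filtered spaces, then $F(\phi)$ is the largest $c$ such that
$F(\phi(s_1,\dots,s_k))\ge\sum F(s_i)+c$ for all $s_1,\dots,s_k$.

Any two filtrations $F_0,F_1$ of $V$ have a common compatible basis $(e_i)$. The
formula $\dist(F_0,F_1)^2=\sum(F_0(e_i)-F_1(e_i))^2$ makes the set $\cN(V)$ of
filtrations a complete CAT(0) space \cite[Section 2]{Cor18}. The segment from
$F_0$ to $F_1$ consists of the filtrations $F_t$ compatible with $(e_i)$ that
have weights $(1-t)F_0(e_i)+tF_1(e_i)$. In a complete CAT(0) space, points
$F_1,\dots,F_k$ have a \emph{barycenter}, the unique minimizer of
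$\sum\dist(F_i,\cdot)^2$ \cite[Section 4]{Stu03}.

Let $\cN=\prod_{m\ge0}\cN(R_m)$, with the product topology. Segments and
barycenters in $\cN$ are formed degree by degree. We write $F+cm$ for the element
obtained from $F$ by adding $cm$ on each $R_m$. A \emph{tensor} is an element of
a space built from finitely many $R_m$ by direct sums, duals, tensor products,
and exterior powers.

For a tensor $\theta\neq0$, the number $F(\theta)$ is, in compatible bases, a
minimum of linear forms in the weights, taken from a fixed finite list. Hence
\begin{equation}\label{eq:concave}
F\mapsto F(\theta)\ \text{ is continuous and concave on }\cN.
\end{equation}
Similarly, the ordered weights of $F$ on $R_m$ are continuous in $F$, and
$w_F(R_m)$ is affine along segments.

\begin{lemma}\label{lem:bary}
Let $\oF$ be the barycenter of $F_1,\dots,F_k\in\cN$.
\begin{enumerate}
\item Every closed convex subset of $\cN$ containing the $F_i$ contains $\oF$.
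\item If the $F_i$ have rational weights, then so does $\oF$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) In a complete CAT(0) space this holds because the projection to a closed
convex subset does not increase distances \cite[Proposition II.2.4]{BH99}. Apply
this to the closure of the image of our subset in $\prod_{m\le l}\cN(R_m)$, for
every $l$.

(2) Let $t$ be a weight of $\oF$ on $R_m$. For each $i$ choose a basis $(e_{ij})$
of $R_m$ compatible with $\oF$ and $F_i$. Vary $t$, keeping fixed the flag and
the other values of $\oF$. Minimality gives $\sum(t-F_i(e_{ij}))=0$, where the
sum is over the $(i,j)$ with $\oF(e_{ij})=t$. So $t\in\bQ$.
\end{proof}

\subsection{The valuative criterion}
A prime divisor $E$ over $X$ defines $F_E\in\cN$ by $F_E(s)=\ord_E(s)$. Let
$A(E)$ be its log discrepancy with respect to $(X,D)$, and let
\[
S(E)=\lim_{m\to\infty}\frac{w_{F_E}(R_m)}{rmN_m}.
\]
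An \emph{$m$-basis type divisor} is a divisor $\frac1{rmN_m}\sum\dv(s_i)$, where
$(s_i)$ is a basis of $R_m$.

\begin{theorem}[\cite{Fuj19,Li17,FO18,BJ20}]\label{thm:val}
For a log Fano pair $(X,D)$, the following are equivalent.
\begin{enumerate}
\item $(X,D)$ is K-semistable.
\item $A(E)\ge S(E)$ for all prime divisors $E$ over $X$.
\item For each $c\in(0,1)$ and all $m\gg0$, the pair $(X,D+c\Gamma)$ is klt for
every $m$-basis type divisor $\Gamma$.
\end{enumerate}
\end{theorem}

By the Rees construction \cite[Section 2]{BHJ17}, a test configuration is
determined by its filtration of $R$. For $r$ sufficiently divisible this
filtration is \emph{generated in degree one}: on $R_m$ it is the quotient of the
filtration of $R_1^{\otimes m}$. Product test configurations correspond to the
filtrations $F_\lambda+cm$, where $F_\lambda$ is the weight filtration of a
one-parameter subgroup $\lambda$ of $\Aut(X,D)$.

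\begin{theorem}\label{thm:zero}
Let $(X,D)$ be a K-semistable log Fano pair.
\begin{enumerate}
\item A nontrivial test configuration with $\Fut=0$ has filtration $bF_E+cm$,
where $b\in\bZ_{>0}$ and $E$ is a prime divisor over $X$ with $A(E)=S(E)$.
\item If $A(E)=S(E)$, then $F_E$ is the filtration of a test configuration with
$\Fut=0$.
\end{enumerate}
\end{theorem}

Part (1) is \cite[Theorem 7]{LX14} combined with
\cite[Theorem 5.1 and Section 6]{Fuj19}. Part (2) is \cite[Theorem 4.1]{BX19}.
The finite generation in (2) is a direct consequence of
\cite[Corollaries 1.4.3 and 1.3.2]{BCHM10}, because $E$ has log discrepancy less
than $1$ for a log Fano pair $(X,D+c\Gamma)$ as in Theorem \ref{thm:val}(3).

\subsection{Multiplier ideals}
For an effective $\bQ$-Cartier $\bQ$-divisor $\Gamma$, let
$J_m(\Gamma)\subset R_m$ be the space of sections lying in the multiplier ideal
of $(X,D+\Gamma)$. Thus $g\in J_m(\Gamma)$ if and only if
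\begin{equation}\label{eq:J}
\ord_E(g)>\ord_E(\Gamma)-A(E)\quad\text{for all prime divisors $E$ over $X$.}
\end{equation}
We need a form of the summation formula \cite{Mus02,Tak06,JM08}. Since we want it
for global sections and with a boundary, we include the usual argument.

\begin{lemma}\label{lem:sum}
Let $f_1,\dots,f_k\in R_l$ be linearly independent, and let $c\in\bQ_{\ge0}$
satisfy $cl<m+\frac1r$. Then
\[
J_m\bigl(c\dv(f_1+\dots+f_k)\bigr)\subset
\sum_{c_i\in\bQ_{\ge0},\ \sum c_i=c}J_m\Bigl(\sum c_i\dv f_i\Bigr).
\]
\end{lemma}

\begin{proof}
By induction it suffices to treat $k=2$, provided that we add to every divisor a
fixed effective $\Gamma\sim_\bQ uL$ with $u+cl<m+\frac1r$. Take a log resolution
$\pi\colon X'\to X$ of all the divisors involved and of the base ideal of
$\langle f_1,f_2\rangle$, and write $K_{X'}+D'=\pi^*(K_X+D)$. For rational
$t\in[0,c]$ put
\[
\Gamma_t=\Gamma+t\dv f_1+(c-t)\dv f_2,\qquad
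\cM_t=\cO_{X'}\bigl(m\pi^*L-\lfloor D'+\pi^*\Gamma_t\rfloor\bigr).
\]
Then $H^0(\cM_t)=J_m(\Gamma_t)$, and $H^1(\cM_t)=0$ by Kawamata--Viehweg
vanishing.

Locally on $X'$, one of $\pi^*f_1,\pi^*f_2$ divides the other. So $\cM_t$ is
locally monotone in $t$, and the analogous sheaf for $\Gamma+c\dv(f_1+f_2)$ lies
in $\cM_0+\cM_c$. Choose rational numbers $0=t_0<\dots<t_p=c$ that include the
finitely many values at which $\cM_t$ jumps, and a value in each interval between
them. Of any two consecutive sheaves $\cM_{t_i}$, one contains the other. By
local monotonicity,
\[
(\cM_{t_0}+\dots+\cM_{t_i})\cap\cM_{t_{i+1}}=\cM_{t_i}\cap\cM_{t_{i+1}},
\]
and this sheaf has no $H^1$. Induction on $i$ gives
$H^0(\sum\cM_{t_i})=\sum H^0(\cM_{t_i})$, which proves the lemma.
\end{proof}

\subsection{Jacobians}\label{sec:jac}
We record the boundary and the log discrepancy in a tensor. For
$f_0,\dots,f_n\in R_m$ with $m\ge1$, the classical Jacobian is the section of
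$K_X+(n+1)mL$ given on the smooth locus by
\[
\Jac(f_0,\dots,f_n)
=f_0^{n+1}\,d\Bigl(\frac{f_1}{f_0}\Bigr)\wedge\dots\wedge
d\Bigl(\frac{f_n}{f_0}\Bigr)
=\det\bigl(f_i,\partial_{z_1}f_i,\dots,\partial_{z_n}f_i\bigr)_{i}\,
dz_1\wedge\dots\wedge dz_n .
\]
Multiplying $r$ Jacobians and the equation of $rD$, we get a nonzero
$\Aut(X,D)$-invariant tensor
\[
W_m\colon R_m^{\otimes r(n+1)}\longrightarrow R_{r(n+1)m-1}.
\]
Since $L$ is very ample, the Jacobians have no common zero on the smooth locus.
So the fixed part of the linear system $\operatorname{im}W_1$ is $rD$. Counting
degrees gives
\begin{equation}\label{eq:shift}
(F+cm)(W_l)=F(W_l)-c\qquad(F\in\cN,\ l\ge1).
\end{equation}

Let $\pi\colon X'\to X$ be a resolution, with $K_{X'}+D'=\pi^*(K_X+D)$. The
pullback of $W_m(f_1,\dots,f_{r(n+1)})$ has divisor
\begin{equation}\label{eq:pull}
rD'+(\text{the sum of the divisors of the $r$ Jacobians, computed on $X'$}).
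\end{equation}
A prime divisor $E=\{z_1=0\}$ on $X'$ has coefficient $1-A(E)$ in $D'$. In the
determinant, only $\partial_{z_1}$ can lower the order along $E$, and by at most
one. Therefore
\begin{equation}\label{eq:WE}
F_E(W_m)\ge r(1-A(E))-r=-rA(E).
\end{equation}

\section{Averaging a divisor}\label{sec:average}

Throughout this section $E$ is a prime divisor over $X$, and $a=A(E)$. We denote
by $\oF$ the barycenter of the filtrations $F_{\gamma E}$, $\gamma\in G$. Since
$G$ acts on each $\cN(R_m)$ by isometries, $\oF$ is $G$-invariant.

\begin{defn}
Let $\cC$ be the set of $F\in\cN$ with the following properties.
\begin{enumerate}
\item[(C1)] $F\ge0$, and $F(fg)\ge F(f)+F(g)$ for homogeneous $f,g\in R$.
\item[(C2)] $w_F(R_m)=w_{F_E}(R_m)$ for all $m\ge0$. In particular $F(1)=0$.
\item[(C3)] $F(W_m)\ge-ra$ for all $m\ge1$.
\item[(C4)] If $f_i\in R$ are nonzero and homogeneous, $c_i\in\bQ_{\ge0}$, and
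$\sum c_i\deg f_i<m+\frac1r$, then
\[
F(g)\ge\sum c_iF(f_i)-a\quad\text{for all }g\in J_m\Bigl(\sum c_i\dv f_i\Bigr).
\]
\end{enumerate}
\end{defn}

\begin{proposition}\label{prop:convex}
The set $\cC$ is closed and convex, and it contains every $F_{\gamma E}$. Hence
$\oF\in\cC$.
\end{proposition}

\begin{proof}
The $F_{\gamma E}$ lie in $\cC$ by \eqref{eq:J} and \eqref{eq:WE}. The inequality
$F(fg)\ge F(f)+F(g)$ says that $F$ is nonnegative on the multiplication tensors.
So by Section \ref{sec:filt}, all four conditions are closed and the first three
are convex.

It remains to check (C4) for a point $F_t$ of the segment between
$F_0,F_1\in\cC$. By clearing denominators and using (C1), we may assume that the
divisor has a single term $c\dv f$. Expand $f$ in a basis compatible with $F_0$
and $F_1$, and let $f_i$ be the nonzero terms. Then
\[
F_t(f_i)=(1-t)F_0(f_i)+tF_1(f_i)\quad\text{and}\quad F_t(f_i)\ge F_t(f).
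\]
By Lemma \ref{lem:sum}, it is enough to consider $g\in J_m(\sum c_i\dv f_i)$ with
$\sum c_i=c$. For these, \eqref{eq:concave} and (C4) for $F_0,F_1$ give
\[
F_t(g)\ge(1-t)F_0(g)+tF_1(g)\ge\sum c_iF_t(f_i)-a\ge cF_t(f)-a.
\]
Finally $\oF\in\cC$ by Lemma \ref{lem:bary}(1).
\end{proof}

For the rest of this section, \emph{assume that $(X,D)$ is K-semistable and that
$S(E)=a$}. We show in turn that $\oF$ is a valuation, that it is discrete, and
that it is divisorial or trivial.

\begin{lemma}\label{lem:valuation}
Every $F\in\cC$ satisfies $F(gh)=F(g)+F(h)$ for homogeneous $g,h\in R$.
\end{lemma}

\begin{proof}
For $0\ne g\in R_k$ and a subspace $V\subset R_m$, put
\[
\epsilon(g,j,V)=w_F(g^jV)-w_F(V)-jF(g)\dim V.
\]
The filtrations $F_j(s)=F(g^js)-jF(g)$ increase with $j$ by (C1), and
$\epsilon(g,j,V)=\int\dim(F_j^tV/F^tV)\,dt$. So $\epsilon$ is nonnegative, and it
is nondecreasing in both $j$ and $V$. We claim that
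\begin{equation}\label{eq:small}
\epsilon(g,rm,R_m)=o(m^{n+1}).
\end{equation}
Choose a basis $(s_i)$ of $R_m$ such that $(g^{rm}s_i)$ is compatible with $F$ on
$g^{rm}R_m$, and let $\Gamma$ be its basis type divisor. Fix a rational
$c\in(0,1)$. For $m\gg0$ the pair $(X,D+c\Gamma)$ is klt, so
\[
g\in J_k(c\dv g+c\Gamma)=J_k\Bigl(\frac{c}{rmN_m}\sum\dv(g^{rm}s_i)\Bigr).
\]
This divisor has degree $c(k+\frac1r)$, so (C4) gives
$c\,w_F(g^{rm}R_m)/(rmN_m)\le F(g)+a$. On the other hand,
$w_F(R_m)/(rmN_m)\to a$ by (C2). Letting $m\to\infty$ and then $c\to1$ proves
\eqref{eq:small}.

Now let $0\ne h\in R_l$ and $m'=m+rml$. Then
\begin{align*}
rmN_m\bigl(F(gh)-F(g)-F(h)\bigr)
&=\epsilon(h,rm,R_m)+\epsilon(g,rm,h^{rm}R_m)-\epsilon(gh,rm,R_m)\\
&\le\epsilon(h,rm,R_m)+\epsilon(g,rm',R_{m'})=o(m^{n+1}).
\end{align*}
Hence $F(gh)\le F(g)+F(h)$, and (C1) gives equality.
\end{proof}

\begin{lemma}\label{lem:discrete}
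All weights of $\oF$ lie in $\frac1q\bZ$ for some integer $q>0$.
\end{lemma}

\begin{proof}
For $F\in\cC$, let $\Lambda(F)\subset\bR$ be the group generated by its weights
in all degrees. By Lemma \ref{lem:valuation}, homogeneous elements with
$\bQ$-linearly independent values are algebraically independent. So $\Lambda(F)$
has rank at most $n+1$. Let $\cC'\subset\cC$ be the set of $F$ with $\Lambda(F)$
finitely generated. It is convex and contains the $F_{\gamma E}$. By the two
parts of Lemma \ref{lem:bary}, it suffices to show that $\cC'$ is closed.

Fix $P\in\cC'$ with $\Lambda(P)$ of maximal rank. Given $F\in\cC'$, choose in
every degree a basis compatible with $P$ and $F$. The pairs $(P(e),F(e))$, for
$e$ in these bases, generate a finitely generated group $\Lambda\subset\bR^2$.
For all but countably many $t\in[0,1]$, the map $(x,y)\mapsto(1-t)x+ty$ is
injective on $\Lambda$. Its image is the group attached to a point of the segment
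from $P$ to $F$. So the rank of $\Lambda$ is at most that of $\Lambda(P)$, and
the surjection $\Lambda\to\Lambda(P)$ is an isomorphism. Thus there is a
homomorphism $\ell_F\colon\Lambda(P)\to\bR$ which, for every $m$, maps the
weights of $P$ on $R_m$ onto those of $F$.

Suppose that $F_j\to F$ with $F_j\in\cC'$. As $\Lambda(P)$ is generated by
finitely many weights, the $\ell_{F_j}$ are bounded in $\Hom(\Lambda(P),\bR)$.
A subsequence converges to some $\ell$. Then all weights of $F$ lie in
$\ell(\Lambda(P))$, so $F\in\cC'$.
\end{proof}

\begin{proposition}\label{prop:divisor}
Either $\oF=cm$, or $\oF=bF_{E'}+cm$ for some $b>0$ and some $G$-invariant prime
divisor $E'$ over $X$ with $A(E')=S(E')$. In both cases $\oF(W_l)=-ra$ for some
$l\ge1$.
\end{proposition}

\begin{proof}
By the last two lemmas, $v(f/g)=\oF(f)-\oF(g)$ defines a $G$-invariant valuation
of $\bC(X)$ with values in $\frac1q\bZ$. For $s\in R_m$ we have
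$\oF(s)=v(s)+cm$, where $c$ is the value of $\oF$ on a section of $L$ that does
not vanish at the center of $v$. If $v$ is trivial, then $c=ra$ by (C2), and
\eqref{eq:shift} finishes the proof. Assume that $v$ is nontrivial.

Let $(X',D')$ be a resolution as in Section \ref{sec:jac}, and let $\xi\in X'$ be
the center of $v$. Choose $z_1,\dots,z_n\in\cO_{X',\xi}$ such that
$dz_1\wedge\dots\wedge dz_n$ generates $\omega_{X'}$ at $\xi$, and write
$z_i=f_i/f_0$ with $f_0,\dots,f_n\in R_l$. Evaluate $W_l$ on $r$ copies of
$(f_0,\dots,f_n)$. By \eqref{eq:pull}, the value of $v$ on the result is
$r(n+1)v(f_0)+rv(D')$. Together with \eqref{eq:shift} and (C3), this gives
\begin{equation}\label{eq:disc}
\sum_{i=1}^n v(z_i)-v(D')+\frac cr\ \le\ -\frac1r\,\oF(W_l)\ \le\ a.
\end{equation}

As $v(z_i)\ge0$, the numbers $-v(D')\in\frac1{qr}\bZ$ are bounded above. Choose
$X'$ to maximize $-v(D')$. Then $\xi$ has codimension one. Otherwise, passing to
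a resolution $X''$ of the blow-up of $\overline{\{\xi\}}$ would increase $-v(D')$
by $v(K_{X''/X'})>0$. Hence $v=b\ord_{E'}$ with $b>0$, and $E'$ is $G$-invariant.

Take $z_1$ to be a local equation of $E'$, so that $v(z_1)-v(D')=bA(E')$. By
(C2), Theorem \ref{thm:val}, and \eqref{eq:disc},
\[
a=bS(E')+\frac cr\le bA(E')+\frac cr\le-\frac1r\,\oF(W_l)\le a.
\]
So equality holds throughout.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Let $E$ be any prime divisor over $X$, and let $\oF\in\cC$ be as in Proposition
\ref{prop:convex}. We may assume that $r(K_Y+B)$ is Cartier, so that
$R_m^G=H^0(Y,-rm(K_Y+B))$. Its dimension $N'_m$ is asymptotic to $N_m/|G|$.

Let $(s_i)$ be a basis of $R_m^G$ compatible with $\oF$, let
$\Gamma=\frac{1}{rmN'_m}\sum\dv(s_i)$ on $X$, and fix a rational $c\in(0,1)$. The
divisor $\Gamma$ is the pullback of a basis type divisor of $(Y,B)$, which is
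K-semistable by Lemma \ref{lem:quotient}. By Theorem \ref{thm:val} and
\cite[Proposition 5.20]{KM98}, the pair $(X,D+c\Gamma)$ is klt for $m\gg0$. In
other words $1\in J_0(c\Gamma)$, and (C4) gives
\begin{equation}\label{eq:inv}
c\,\frac{w_{\oF}(R_m^G)}{rmN'_m}\le A(E).
\end{equation}

For some $l$ there are $h_1,\dots,h_{|G|}\in R_l$ that are linearly independent
over $\bC(Y)$. The map
\[
R_m\longrightarrow(R_{m+l}^G)^{\oplus|G|},\qquad
s\longmapsto\Bigl(\sum_{\gamma\in G}\gamma(sh_j)\Bigr)_j
\]
is injective, since the trace form of $\bC(X)/\bC(Y)$ is nondegenerate. It does
not decrease $\oF$, by (C1) and the invariance of $\oF$. As all weights are
nonnegative, we get
\[
w_{F_E}(R_m)=w_{\oF}(R_m)\le|G|\,w_{\oF}(R^G_{m+l}).
\]
With \eqref{eq:inv} this gives $cS(E)\le A(E)$. Let $c\to1$ and apply Theorem
\ref{thm:val}.
\end{proof}

For polystability we must return from $\oF$ to $E$, although $\oF$ may well be
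trivial. This is done by linear algebra. Let $d=r(n+1)-1$, let
$\mu\colon R_1^{\otimes d}\to R_d$ be the multiplication, and put
\[
x=(\mu,W_1)\in T=\Hom(R_1^{\otimes d},R_d)\oplus\Hom(R_1^{\otimes(d+1)},R_d).
\]
The Lie algebra $\mathfrak g=\mathfrak{gl}(R_1)\oplus\mathfrak{gl}(R_d)$ acts on
$T$. Let $e$ be the rank of the map $\rho\colon\mathfrak g\to T$,
$\eta\mapsto\eta\cdot x$, and put $\theta=\bigwedge^e\rho$. This is a nonzero
tensor. It is $\Aut(X,D)$-invariant because $x$ is.

\begin{lemma}\label{lem:product}
Let $F\in\cN$ have integer weights and be generated in degree one. If $F(x)\ge0$
and $F(\theta)\le0$, then $F=F_\lambda+cm$ for some one-parameter subgroup
$\lambda$ of $\Aut(X,D)$ and some $c\in\bZ$.
\end{lemma}

\begin{proof}
Grade $R_1$ and $R_d$ by the weights of compatible bases, and let
$\eta\in\mathfrak g$ act by $j$ in weight $j$. This grades $\mathfrak g$ and $T$.
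As $F(x)\ge0$, neither $x$ nor $\rho$ has a component of negative weight. Let
$x_0$ and $\rho_0$ be their components of weight zero. Then $\theta$ equals
$\bigwedge^e\rho_0$ plus terms of positive weight. So $F(\theta)\le0$ forces
$\operatorname{rank}\rho_0\ge e$.

The lowest weight components of the elements of $\ker\rho$ span a subspace of
$\ker\rho_0$ of dimension $\dim\ker\rho$. By the rank inequality, it is all of
$\ker\rho_0$. Now $\eta$ has weight zero and $\rho_0(\eta)=\eta\cdot x_0=0$. So
some $\eta'\in\ker\rho$ differs from $\eta$ by terms of positive weight. The
operator $\eta'$ preserves each $F^j$ and acts on $F^j/F^{j+1}$ by $j$. Hence it
is diagonalizable, and it generates a one-parameter subgroup $\lambda$ of
$\GL(R_1)\times\GL(R_d)$ that fixes $x$ and has weight filtration $F$.

Since $\lambda$ fixes $\mu$, it preserves the equations of degree $d$ of
$X\subset\bP(R_1)$. So it acts on $(X,L)$, inducing the given actions on $R_1$
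and $R_d$. Since it fixes $W_1$, it preserves the fixed part $rD$ of
$\operatorname{im}W_1$. Its weight filtration on $R$ equals $F$, as both are
generated in degree one. Finally, its action on $L$ differs from the canonical
one by a character.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
By part (1), the pair $(X,D)$ is K-semistable. Consider a nontrivial test
configuration with $\Fut=0$, and let $E$ be the divisor given by Theorem
\ref{thm:zero}(1). Thus $a=A(E)=S(E)$, and we may choose $r$ so that $F_E$ is
generated in degree one. Let $\oF$ be as in Section \ref{sec:average}. For
$F\in\cN$ write $F^\circ=F-ram$.

We first show that
\begin{equation}\label{eq:prod}
\oF^{\,\circ}=bF_\lambda
\end{equation}
for some $b>0$ and some, possibly trivial, one-parameter subgroup $\lambda$ of
$\Aut(X,D)$. In the second case of Proposition \ref{prop:divisor}, Theorem
\ref{thm:zero}(2) gives a test configuration with filtration $F_{E'}$ and
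$\Fut=0$. It is $G$-equivariant because $F_{E'}$ is $G$-invariant, so it is a
product by hypothesis. Hence in both cases $\oF^{\,\circ}=bF_\lambda+c'm$ for
some $c'$. Evaluate on the tensor $W_l$ of Proposition \ref{prop:divisor}, using
\eqref{eq:shift}. The left side gives $0$. The right side gives $-c'$, because
$\lambda$ fixes $W_l$. This proves \eqref{eq:prod}.

Since $\lambda$ fixes $\theta$, it follows that $\oF^{\,\circ}(\theta)=0$. Since
$G$ fixes $\theta$, the closed convex set
$\{F\in\cN\mid F^\circ(\theta)\ge F_E^\circ(\theta)\}$ contains every
$F_{\gamma E}$. By Lemma \ref{lem:bary}(1) it contains $\oF$, so
\[
F_E^\circ(\theta)\le\oF^{\,\circ}(\theta)=0.
\]
Moreover $F_E^\circ(x)\ge0$ by (C1), (C3), and \eqref{eq:shift}, and $F_E^\circ$
has integer weights because $ra\in\bZ$. By Lemma \ref{lem:product}, $F_E$ is a
shift of the weight filtration of a one-parameter subgroup of $\Aut(X,D)$. So the
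given test configuration is a product, and $(X,D)$ is K-polystable.
\end{proof}

\end{document}
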